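\documentclass[a4paper,UKenglish]{lipics-v2021}

\usepackage{mathtools}
\hideLIPIcs
\nolinenumbers

\title{Two-Variable Logic with Arbitrarily Many Successors is NExpTime-Complete}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Two-Variable Logic with Arbitrarily Many Successors is NExpTime-Complete}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\FO}{\mathrm{FO}^{2}}
\newcommand{\CT}{\mathrm{C}^{2}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\TwoNEXP}{\mathsf{2\text{-}NEXPTIME}}
\newcommand{\TwoEXPSPACE}{\mathsf{2\text{-}EXPSPACE}}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of two-variable logic over structures with any
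number of successor relations, each induced by a linear order that formulas
cannot access. Satisfiability and finite satisfiability are $\NEXP$-complete.
This holds with further unary and binary predicates, with binary-encoded
counting quantifiers, and with the number of successors given in the input.
The previous upper bounds, both without counting, were $\TwoNEXP$ and
$\TwoEXPSPACE$, respectively.

The proof rests on a stability theorem for paths that share edges. If a
collection of neighbourhoods can be assembled without successor cycles, then
every cycle-free partial assembly can be completed after discarding a number
of edges that does not depend on the number of elements. Applied to an
assembly built by repeated doubling, this gives singly exponential
descriptions of doubly exponential structures.

These descriptions also yield $\NEXP$-completeness when the underlying orders
must be scattered, well-ordered, or of type $\omega$. The bound on the size
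of a smallest finite model drops from triply to doubly exponential, which is
optimal.
\end{abstract}

\section{Introduction}
We prove that adding \emph{arbitrarily many successor relations} to
two-variable logic does not raise the complexity of satisfiability. A
successor relation here is the immediate-successor relation of a linear order
on the whole domain. The orders are independent, they are not named in the
signature, and their number $k$ is given with the input. Several successors
may use the same pair of elements, in the same or in opposite directions, and
a formula can detect this.

Two-variable logic $\FO$ and its extension $\CT$ by counting quantifiers have
$\NEXP$-complete satisfiability and finite satisfiability
problems~\cite{GKV,PH}. Michaliszyn and Witkowski~\cite{MW} showed that
satisfiability of $\FO$ with arbitrarily many successors is in $\TwoNEXP$.
They asked about its exact complexity, about scattered and well-founded
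orders, and about finite models. Je\.z, Michaliszyn and Witkowski~\cite{JMW}
then placed finite satisfiability in $\TwoEXPSPACE$, with a triply
exponential bound on model size. In both cases the only lower bound was the
one inherited from $\FO$. We show that this lower bound is tight in all these
settings, even with counting.

The difficulty lies in excluding cycles. Counting quantifiers can bound the
degrees of a relation, but cannot make it acyclic. Guessing the relevant part
of a model is too expensive, because a sentence can force it to be doubly
exponential. With one successor, a cycle can be merged into another component
by exchanging the endpoints of two edges of the same type. When edges are
shared, the exchange acts on several successors at once, and may remove a
cycle from one of them while creating a cycle in another.

\begin{theorem}\label{thm:main}
For both $\FO$ and $\CT$, with an input-dependent number of successors and
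arbitrary further unary and binary predicates, the following problems are
$\NEXP$-complete:
\begin{enumerate}[(a)]
\item satisfiability, finite satisfiability, and infinite satisfiability;
\item satisfiability with all underlying orders scattered, with all of them
well-ordered, and with all of them of type $\omega$.
\end{enumerate}
Counts may be written in binary. Every finitely satisfiable sentence of
length $n$ has a model with at most $2^{2^{n^{O(1)}}}$ elements.
\end{theorem}

\paragraph*{Stability of cycle-free assemblies.}
Cut every successor edge of a model in the middle. This leaves vertices with
typed half-edges, which we want to pair up again without creating cycles. Our
main tool, Theorem~\ref{thm:stability}, says that if this is possible at all,
then every cycle-free partial pairing is \emph{almost contained} in a
complete one. The number of exceptions is exponential in the length of the
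sentence, whatever the size of the model.

The proof inserts the prescribed edges one at a time. It first finds a family
of half-edges that all the paths visit lexicographically, up to reversals at
individual levels. Exchanges of path segments act linearly on these
reversals. A linear dependence over $\FF$ then produces two half-edges that
all relevant paths meet in the same order, and one further move performs the
insertion. Finding such half-edges by repeated use of the
Erd\H{o}s--Szekeres theorem would give a bound doubly exponential in $k$.

\paragraph*{Short descriptions of large models.}
Stability lets us choose the partial pairing to suit our purpose. One choice
permits a pumping argument and bounds the number of elements. Another, built
by repeated doubling, gives a straight-line program of exponential size.
Acyclicity can be checked on the program, so the doubly exponential core
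of~\cite{MW} is never listed. For infinite models, the program describes a
finite part, and exponentially many neighbourhoods describe the rest.

\subsection{Related work}

\paragraph*{Successors and forests.}
Figueira~\cite{Figueira} proved finite satisfiability $\NEXP$-complete for
two successors and unary predicates. The results on $\CT$ over two finite
forests~\cite{CW,CGPW} extend this to counting and further binary predicates.
The case of three successors, listed as open by Zeume and Harwath~\cite{ZH},
was shown decidable in~\cite{JMW}. That paper also reduces the problem to
pairing half-edges, but it counts the cycle-free pairings by
inclusion--exclusion and bounds the first nonzero count through a recurrence.
We modify one given pairing instead. From~\cite{MW} we take the vocabulary of
ports, masks and rays, the dense ordering of components, and the binary tree
that forces large models.

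\paragraph*{Visible orders.}
The situation changes when formulas can name the orders. Three linear orders
make $\FO$ undecidable~\cite{Kieronski}. Over finite structures, two orders
give $\mathsf{EXPSPACE}$-completeness, while one order with one successor
gives $\NEXP$-completeness; see~\cite{BKS} and the references there.

\paragraph*{Types and counting.}
Our passage between models and half-edges is standard. It uses the kings and
the three witness classes of Gr\"adel, Kolaitis and Vardi~\cite{GKV}, and the
messages and distance-two colourings of Pratt-Hartmann~\cite{PH}, adapted to
successors much as in~\cite{CW,JMW}. To limit the number of distinct
neighbourhoods we use the argument of Eisenbrand and Shmonin~\cite{ES}.

\paragraph*{Families of permutations.}
Exchanging two segments of one path is the classical block
interchange~\cite{Christie}. Gir\~ao, Michel and Tamitegama~\cite{GMT} showed
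that a few linear orders on a large set arrange some binary tree of points
consistently, level by level. The first step of Lemma~\ref{lem:cube} adapts
their argument from points to tuples.

\paragraph*{Reading guide.}
Section~\ref{sec:prelim} introduces the normal form and networks of
half-edges. Sections~\ref{sec:rewiring} and~\ref{sec:programs} are purely
combinatorial. Sections~\ref{sec:certificates} and~\ref{sec:decision} return
to logic and prove part~(a) of Theorem~\ref{thm:main}, together with the size
bound. Part~(b) is proved in Section~\ref{sec:orders}.

\section{Preliminaries}\label{sec:prelim}
A signature consists of finitely many unary and binary predicates, including
$S_1,\ldots,S_k$ with $k\geq1$. Equality is available and domains are
nonempty. Formulas of $\CT$ use only the variables $x,y$, and may contain the
quantifiers $\exists^{\geq b}$, $\exists^{\leq b}$ and $\exists^{=b}$. The
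input length $n$ includes the signature, and \emph{exponential} means at most
$2^{n^{O(1)}}$.

\begin{definition}
A structure is \emph{admissible} if each $S_i$ is the immediate-successor
relation of some linear order on its domain. All satisfiability problems
refer to admissible models.
\end{definition}

An order is \emph{scattered} if it has no suborder isomorphic to $\QQ$. We
may assume that models are countable: add the orders to the signature and
take a countable elementary substructure. This preserves being infinite,
scattered or well-ordered.

In polynomial time we can convert the input into a sentence
\begin{equation}\label{eq:normal}
\Phi=\forall x\forall y\,\alpha(x,y)\land\bigwedge_j\forall x
\Bigl(\exists^{\leq b_j}y\,E_j(x,y)\land
\bigl(U_j(x)\to\exists^{\geq b_j}y\,E_j(x,y)\bigr)\Bigr),
\end{equation}
where $\alpha$ is quantifier-free and $E_j,U_j$ are predicates. A structure
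satisfies the input exactly when one of its expansions satisfies $\Phi$
(Appendix~\ref{app:normal}).

\paragraph*{Masks and types.}
The indices $1,\ldots,k$ are \emph{colours}, and the symbols $i^+,i^-$ are
\emph{ports}. A \emph{mask} is a set of ports containing at most one of
$i^+,i^-$ for each $i$. Its inverse exchanges all signs. A \emph{1-type} is a
complete atomic description of one element $x$. It is \emph{allowed} if it
satisfies $\alpha(x,x)$ and every $\neg S_i(x,x)$. A \emph{2-type} $\mu$ is a
complete atomic description of two distinct elements $x,y$, and $\mu^{-1}$
exchanges them. We call $\mu$ allowed if both its 1-types are allowed, it
satisfies $\alpha(x,y)\land\alpha(y,x)$, and
\[
\{i^+:S_i(x,y)\in\mu\}\cup\{i^-:S_i(y,x)\in\mu\}
\]
is a mask. This set is then the mask of $\mu$.

\paragraph*{Path systems.}
A \emph{path system} is a directed graph with no directed cycle in which all
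indegrees and outdegrees are at most one. Its components are paths, finite or
of type $\omega$, $\omega^*$ or $\ZZ$. The successor graph of a linear order
is a path system whose components are intervals. Part~(a) of the following
converse is from~\cite{MW}.

\begin{lemma}[Completion]\label{lem:completion}
A countable path system is the successor graph
\begin{enumerate}[(a)]
\item of a linear order, if it has infinitely many components;
\item of a scattered order, if it has infinitely many infinite components;
\item of a well-order, if all its components have a first element and at most
one has a last element.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we order the components so that elements of different components
are never consecutive. For (a), use the order type of $\QQ$. For (c),
well-order the components and put the finite one, if any, last.

For (b), we may assume by symmetry that infinitely many components have no
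last element. Reserve infinitely many of these, leaving at least one
component unreserved. List the unreserved components as $X_0,X_1,\ldots$, and
split the reserved ones into infinite families $G_j$, one for each $X_j$.
Arrange each family in type $\omega^*$ and take the sum
$X_0+G_0+X_1+G_1+\cdots$. This is a scattered sum of scattered orders, hence
scattered. Reserved components have no last element and $G_j$ has no first
element, so no new consecutive pair arises.
\end{proof}

\paragraph*{Networks.}
Fix a set of $H$ \emph{kinds} with a fixed-point-free involution
$\kappa\mapsto\kappa^{-1}$. Each kind has a mask, possibly empty, and inverse
kinds have inverse masks. A \emph{star} is a set of kinds with pairwise
disjoint masks. The ports of a star are those occurring in its masks. Its
\emph{coloured part} consists of its kinds with nonempty mask. There are at
most $2k$ of these, so there are at most $(H+1)^{2k}$ coloured parts.

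\begin{definition}
A \emph{network} is a set of vertices, each with a star. A \emph{ray} is a
pair $(v,\kappa)$ with $\kappa$ in the star of $v$. An \emph{edge} is a pair
of rays of inverse kinds, and a \emph{matching} is a set of disjoint edges.
The \emph{colour-$i$ graph} of a matching has an arc $v\to w$ for each of its
edges $\{(v,\kappa),(w,\kappa^{-1})\}$ with $i^+$ in the mask of $\kappa$.
A matching is \emph{acyclic} if all its colour graphs are path systems. A
\emph{solution} is an acyclic matching that covers every ray.
\end{definition}

The two rays of a matching edge are \emph{partners}. A ray or kind
\emph{carries} colour $i$ if its mask contains $i^+$ or $i^-$. It is then
\emph{outgoing} or \emph{incoming} in that colour, respectively. The degree
conditions for a path system hold in every matching, so acyclicity only
excludes directed cycles, including loops.

\section{Rewiring several paths at once}\label{sec:rewiring}
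All networks in this section are finite. Put
\begin{equation}\label{eq:T}
T=T(H,k)=(H+2k)^{k+1}\,2^{\gamma k^{14}},
\end{equation}
where $\gamma$ is a sufficiently large absolute constant.

\begin{theorem}[Stability]\label{thm:stability}
If a finite network has a solution, then for every acyclic matching $F$ it
has a solution that contains all but at most $T$ edges of $F$.
\end{theorem}

Call a solution \emph{linear} if every colour graph is a single path through
all vertices. Given any solution, we can concatenate the paths of colour $i$
by edges of two new inverse kinds, with masks $\{i^+\}$ and $\{i^-\}$. We add
these kinds to the stars of the vertices concerned, which lacked the
corresponding ports. The enlarged network has $H'=H+2k$ kinds and a linear
solution. Each of its linear solutions gives a solution of the original
network when the new edges are dropped. It therefore suffices to prove the
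theorem for linear solutions of a network with $H'$ kinds.

In a linear solution, let $<_i$ order the rays carrying $i$ as the colour-$i$
path meets them. Partners are consecutive in this order. The position between
them is the \emph{gap} of either ray.

\subsection{Two operations on linear solutions}

\begin{lemma}[Exchange]\label{lem:exchange}
In a linear solution, let $a_u,b_u$, for $u\in U$, be distinct rays of one
kind. Suppose that, in each colour carried by this kind, the closed intervals
between $a_u$ and $b_u$ are pairwise disjoint, and the comparison of $a_u$
with $b_u$ does not depend on $u$. Let $\pi$ be an involution of $U$. Giving
$a_u$ the partner of $a_{\pi(u)}$, and $b_u$ the partner of $b_{\pi(u)}$,
yields a linear solution. In each of these colours, the segment $B_u$ between
the gaps of $a_u$ and $b_u$ changes places with $B_{\pi(u)}$. Other colours
are unaffected.
\end{lemma}
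\begin{proof}
Cut the path of one such colour at all these gaps. The pieces have the form
$A_0,B_{u_1},A_1,\ldots,B_{u_l},A_l$. The edges entering the segments $B_u$
are either all the edges at the rays $a_u$ or all those at the rays $b_u$.
The other edges that were cut leave the segments. The operation thus
exchanges the ends of the edges entering $B_u$ and $B_{\pi(u)}$, and likewise
for the edges leaving them. The new path is
$A_0,B_{\pi(u_1)},A_1,\ldots,B_{\pi(u_l)},A_l$.
\end{proof}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\kappa$ have a nonempty mask and be outgoing in every colour it carries.
In a linear solution, let $a,b$ be rays of kind $\kappa$ and let $h$ be a ray
of kind $\kappa^{-1}$. Suppose that in each of these colours $a<_i b$ and $h$
lies outside the interval $[a,b]$. Then changing only the edges at $a,b,h$
gives a linear solution containing $\{b,h\}$.
\end{lemma}
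\begin{proof}
Let $a',b',h'$ be the partners of $a,b,h$. We may assume $h\neq b'$. Since
$a'$ lies in $[a,b]$, the three edges are distinct. Replace them by
$\{a,b'\}$, $\{h',a'\}$ and $\{b,h\}$. In each colour carried by $\kappa$,
this removes the segment from $a'$ to $b$ and reinserts it in the gap of $h$.
\end{proof}

To insert a prescribed edge $\{b,h\}$, we thus need a ray that precedes $b$
in all its colours, with $h$ out of the way. Initially there may be none: two
colours can traverse the rays of one kind in opposite orders. We shall create
such a ray by exchanges inside a highly regular family.

\subsection{Cubes}

\begin{definition}
Let $\mathcal C$ be a finite set of \emph{roles}. An \emph{$m$-cube} in a
linear solution is a family of rays $p_c(x)$, for $c\in\mathcal C$ and
$x\in\FF^m$. The kind of $p_c(x)$ must depend only on $c$ and have a nonempty
mask. For each colour $i$, the roles carrying $i$ must be partitioned into
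\emph{clusters} such that:
\begin{enumerate}[({C}1)]
\item the rays of different clusters lie in disjoint intervals of $<_i$;
\item each cluster has a \emph{flip} $\eps\in\FF^m$ and an integer
\emph{rank} $\rho(c)$ for each of its roles, and $<_i$ compares its rays
$p_c(x)$ as the lexicographic order compares the tuples $(x+\eps,\rho(c))$.
\end{enumerate}
\end{definition}

We call the coordinates of $x$ \emph{levels}. Clusters, flips and ranks
depend on the colour. Two roles of equal rank in one cluster name the same
rays.

\begin{lemma}[Finding a cube]\label{lem:cube}
Let $m\geq2$, $q=k|\mathcal C|^2$ and $D=(q+1)(m+1)$. For each role $c$, let
$p_c$ be an injective map from a set $J$ to the rays of one kind with
nonempty mask. If $|J|\geq3^q\,2^{(q+1)^2D^2}$, there is a map
$\phi:\FF^m\to J$ such that the rays $p_c(\phi(x))$ form an $m$-cube.
\end{lemma}
\begin{proof}
A \emph{test} is a triple $(i,c,c')$ in which both roles carry $i$. There are
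at most $q$ tests. The \emph{outcome} of a test on $(j,j')\in J^2$ is the
result of comparing $p_c(j)$ with $p_{c'}(j')$ in $<_i$. Keeping a fraction
$3^{-q}$ of $J$, we may assume that each test has a constant outcome on the
pairs $(j,j)$.

\emph{Step 1: a uniform tree.}
Disjoint sets $A,B\subseteq J$ are \emph{separated} if every test has a
constant strict outcome on $A\times B$. This notion is symmetric, because
$(i,c',c)$ is also a test. If $|A|=|B|=2a$, one test can be settled by
halving both sets. Indeed, compare the $a$th smallest rays of $p_c(A)$ and
$p_{c'}(B)$. If the first is at most the second, keep the lower half of $A$
and the upper half of $B$; otherwise keep the other halves. Hence every set
of $2^{q+1}a$ indices contains two separated sets of size $a$. By iteration,
every set of $2^{(q+1)r}a$ indices contains $2^r$ pairwise separated sets of
size $a$.

Call $\phi:\FF^e\to J$ \emph{uniform} if, whenever $x,y$ first differ at
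level $l$ and $x_l=0$, each test has a strict outcome on $(\phi(x),\phi(y))$
that depends only on $l$. There are at most $2^{qe}$ tables of such outcomes.
Define $f(0)=1$ and $f(e+1)=2^{(q+1)(qe+1)}f(e)$. Every set of $f(e)$ indices
admits a uniform map of depth $e$. For the induction step, take $2^{qe+1}$
pairwise separated sets of size $f(e)$ and a uniform map into each. Two of
these maps have the same table, and we join them under a new first level.
Since $f(D)\leq2^{(q+1)^2D^2}$, there is a uniform map $\phi$ of depth $D$.
Write $p_c(x)$ for $p_c(\phi(x))$.

\emph{Step 2: a window of levels.}
In colour $i$, say that $c$ \emph{precedes} $c'$ at level $l$ if
$p_c(x)<_i p_{c'}(y)$ for all $x,y$ that first differ at $l$. In that case
the inequality also holds for all $x,y$ that agree on the first $l$ levels.
To see this, note that flipping level $l$ in both $x$ and $y$ changes no
outcome. We may therefore assume $p_c(x)<_i p_c(z)$, where $z$ is $x$ with
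level $l$ flipped. Then $p_c(x)<_i p_c(z)<_i p_{c'}(y)$.

For each test, the levels at which $c$ precedes $c'$ thus form a final
segment of $\{1,\ldots,D\}$. Divide the levels into $q+1$ windows of $m+1$
consecutive levels. Each final segment splits at most one window, so some
window is split by none. Keep its first $m$ levels free and set all other
levels to $0$. We show that the resulting family is a cube.

\emph{Step 3: clusters.}
Fix a colour $i$. If $c$ precedes $c'$ throughout the window, all remaining
rays of $c$ come before all those of $c'$; we say that the roles are
\emph{apart}. If neither role precedes the other in the window, we call them
\emph{near}. Every role is near itself.

Let $c,c'$ be near and let $l$ be a free level. As neither precedes the other
at $l$, there are $x,y$ that first differ at $l$ and satisfy
\[
p_c(x)<_i p_{c'}(y),\qquad p_{c'}(x)<_i p_c(y).
\]
Suppose that $p_c(y)<_i p_c(x)$. Then $p_{c'}(x')<_i p_c(y)<_i p_c(x'')$ for
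all $x',x''$ that agree with $x$ on the first $l$ levels. By uniformity $c'$
precedes $c$ at level $l+1$, which belongs to the window, a contradiction.
So $p_c(x)<_i p_c(y)$, and symmetrically $p_{c'}(x)<_i p_{c'}(y)$. It follows
that near roles have a common flip $\eps$: a ray of either role with index
$x$ comes before a ray of either role with index $y$ whenever $x+\eps$ is
lexicographically smaller than $y+\eps$.

Suppose that $c'$ is near both $c$ and $c''$. Take three indices $x,y,z$ in
increasing order for their common flip. Then
$p_c(x)<_i p_{c'}(y)<_i p_{c''}(z)$ and $p_{c''}(x)<_i p_{c'}(y)<_i p_c(z)$,
so $c$ and $c''$ are not apart. Hence nearness is an equivalence, and we take
its classes as clusters. A role outside a cluster lies on the same side of
all its members, since otherwise two of them would be apart. This gives (C1).
The constant outcomes on the pairs $(j,j)$ supply the ranks for (C2).
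\end{proof}

Consider a role $c$ and a colour that it carries. The gap of $p_c(x)$ divides
the cluster $K$ of $c$ into the set $K^-$ of roles $c'$ for which $p_{c'}(x)$
comes before the gap, and the set $K^+$ of the others. By (C2), this division
does not depend on $x$.

\begin{lemma}[Cutting and shearing]\label{lem:moves}
Given an $m$-cube and a role $c$, each of the following can be achieved by an
exchange at rays of role $c$.
\begin{enumerate}[(a)]
\item If $m\geq3$, the rays $p_{c'}(0u0)$, for $u\in\FF^{m-2}$, become an
$(m-2)$-cube. In each colour carried by $c$, its cluster $K$ is replaced by
the nonempty sets among $K^-,K^+$. All other clusters and all ranks are kept.
\item Let $m\geq2$ and $w\in\FF^{m-1}$. Suppose that, in every colour it
carries, $c$ is outgoing and forms a cluster on its own. Then the rays
$p_{c'}(u0)$, for $u\in\FF^{m-1}$, become an $(m-1)$-cube with the same
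clusters. Each flip $\eps$ of $c$ is replaced by
$(\eps_1,\ldots,\eps_{m-1})+\eps_m w$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $w\in\FF^{m-1}$, apply Lemma~\ref{lem:exchange} with $a_u=p_c(u0)$,
$b_u=p_c(u1)$ and $\pi(u)=u+w$. Its hypotheses hold by (C2). Fix a colour
carried by $c$, and let $K$ and $\eps$ be the cluster and flip of $c$. The
only rays of the cube in $B_u$ are rays of $K$ whose index begins with $u$.
Among those with index $u0$, the segment contains the rays of $K^+$ if
$\eps_m=0$, and the rays of $K^-$ if $\eps_m=1$. Call this set of roles the
\emph{moving part}. After the exchange, the rays with last level $0$ are
ordered as before, except that $p_{c'}(u0)$ takes the place of
$p_{c'}((u+w)0)$ for every $c'$ in the moving part.

For (a), take $w=(1,0,\ldots,0)$ and retain only indices with first level
$0$. The moving part has gone to the other half of the interval occupied by
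$K$. So $K^-$ and $K^+$ now occupy disjoint intervals, and each still
satisfies (C2). For (b), we have $K^-=\{c\}$ and $K^+=\varnothing$. Thus $c$
moves exactly when $\eps_m=1$, and moving adds $w$ to its flip.
\end{proof}

\subsection{Inserting one edge}
We call the operation in Lemma~\ref{lem:moves}(a) \emph{cutting at $c$}. It
will move the two rays of a prescribed edge away from each other. The
operation in (b) will then supply the ray needed for
Lemma~\ref{lem:transfer}.

\begin{lemma}[Insertion]\label{lem:insertion}
Let $M$ be a linear solution and $F$ an acyclic matching with
$|F\setminus M|>T$. Then some linear solution contains $M\cap F$ and at least
one further edge of $F$.
\end{lemma}
\begin{proof}
Call a ray \emph{loose} if $M\cap F$ does not cover it. We shall only change
edges at loose rays, so $M\cap F$ is retained throughout. Both rays of an
edge in $F\setminus M$ are loose. Choose a kind $\kappa$ that occurs in more
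than $T/H'$ such edges $\{t_j,h_j\}$, with $t_j$ of kind $\kappa$. If its
mask is empty, join some $t_j$ to $h_j$ and join their former partners. No
colour graph changes, and we are done. Otherwise let $I$ be the set of
colours carried by $\kappa$. Reversing some colours in the whole network, we
may assume that $\kappa$ is outgoing in all of them.

\emph{The roles.}
For $i\in I$, let $g^i_j$ be the first loose ray after $h_j$ in $<_i$. It
exists for all but at most one $j$, and different $j$ give different rays.
It is outgoing: otherwise its partner would be an earlier loose ray after
$h_j$. The colour-$i$ path from $h_j$ to $g^i_j$ uses only edges of
$M\cap F$. Hence $h_j$ and $g^i_j$ stay consecutive among the loose rays in
every linear solution containing $M\cap F$. Moreover,
\begin{equation}\label{eq:notloop}
g^i_j\neq t_j,
\end{equation}
because otherwise this path and $\{t_j,h_j\}$ would form a cycle in $F$.

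Discard the at most $k$ indices for which some $g^i_j$ is undefined. Keep a
fraction at least $(H')^{-k}$ of the others, so that the kind of each $g^i_j$
is independent of $j$. Apply Lemma~\ref{lem:cube} with the roles $t,h$ and
$g^i$ for $i\in I$, and with $m=3k+3$. Here $q=O(k^3)$ and $D=O(k^4)$, so the
lemma requires $2^{O(k^{14})}$ indices, which~\eqref{eq:T} provides. Write
$t(x),h(x),g^i(x)$ for the rays of the cube. Each $\{t(x),h(x)\}$ is an edge
of $F\setminus M$, and this remains true as we pass to smaller cubes.

\emph{Separating $t$ from $h$.}
Cut at $h$ and then at each $g^i$. This uses at most $2(k+1)$ levels and
leaves at least $k+1$. Fix $i\in I$. Since $h$ is incoming and $g^i$ is
outgoing, $h$ now has the least rank in its cluster and $g^i$ has the
greatest rank in its cluster. Suppose that $t$ is in the cluster of $h$. Then
$h(x)<_i t(x)$. As $t(x)$ is loose, \eqref{eq:notloop} gives
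$h(x)<_i g^i(x)<_i t(x)$. By (C1), $g^i$ belongs to the same cluster, where
its rank is smaller than that of $t$. This is a contradiction. Now discard
the roles $g^i$. In every colour of $I$, the roles $t$ and $h$ form two
singleton clusters.

\emph{Aligning the colours.}
Let $m'\geq k+1$ be the current dimension. For each level $l$, let
$v_l\in\FF^I$ list the $l$th coordinates of the flips of $t$. These $m'$
vectors are linearly dependent, so
\[
v_l=\sum_{l'\in L}v_{l'}
\quad\text{for some $l$ and some, possibly empty, }L\subseteq\{l+1,\ldots,m'\}.
\]
For $l'=m',m'-1,\ldots,l+1$, apply Lemma~\ref{lem:moves}(b) to $t$. Take $w$
to be the $l$th unit vector if $l'\in L$, and $0$ otherwise. The step removes
level $l'$, adds $v_{l'}$ to $v_l$ if $l'\in L$, and changes no other vector.
We obtain an $l$-cube with $v_l=0$.

Let $x=0\cdots00$ and $y=0\cdots01$. Then $t(x)<_i t(y)$ for every $i\in I$,
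and $h(y)$ lies outside the interval between them by (C1).
Lemma~\ref{lem:transfer} inserts the edge $\{t(y),h(y)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
In the enlarged network, choose a linear solution with as many edges of $F$
as possible. By Lemma~\ref{lem:insertion}, it misses at most $T$ of them.
\end{proof}

\section{Short programs for large networks}\label{sec:programs}
A \emph{fragment} is a finite network with an acyclic matching. Its uncovered
rays are \emph{open}. Its \emph{summary} lists the open rays with their
kinds. For each colour $i$, it also lists the pairs $(a,b)$ of open rays such
that $a$ is incoming, $b$ is outgoing, and a colour-$i$ path, possibly of
length zero, leads from the vertex of $a$ to that of $b$. Joining two open
rays of inverse kinds creates a cycle exactly when they form a listed pair.
Each ray belongs to at most $k$ listed pairs. The summary after a join, or of
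a disjoint union, can be computed from the previous summaries.

A network has \emph{imbalance at most $r$} if, for every $\kappa$, its
numbers of rays of kinds $\kappa$ and $\kappa^{-1}$ differ by at most $r$.
A finite network with a solution has imbalance zero.

\begin{lemma}[Greedy joining]\label{lem:greedy}
In a fragment of imbalance at most $r$, edges can be added without creating
cycles until at most $H(r+k)$ rays are open.
\end{lemma}
\begin{proof}
Add edges as long as possible. At the end, if a ray of kind $\kappa^{-1}$ is
open, it forms a listed pair with every open ray of kind $\kappa$, so there
are at most $k$ of those. If none is open, there are at most $r$.
\end{proof}

We let vertices carry \emph{tags}. A tag is any piece of data that determines
the star of its vertex. A \emph{program} is a sequence of instructions, each
of which defines a fragment: the empty fragment, one vertex with a given tag,
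the disjoint union of copies of two earlier fragments, or an earlier fragment
with two specified open rays joined. Each instruction is accompanied by the
summary of its fragment. The program \emph{describes} its last fragment. In
time polynomial in its length, we can check all summaries, check that no join
creates a cycle, and compute in binary the number of vertices with each tag.

\begin{proposition}[Compression]\label{prop:compression}
Let a finite tagged network have a solution, and let $Y$ be a set of
\emph{protected} vertices. Put $B=|Y|+T(H,k)+(H+1)^{2k}$. There is a network
consisting of $Y$ and of further vertices, each with the tag of some
unprotected vertex, such that:
\begin{enumerate}[(a)]
\item it uses $\poly(B)$ different tags;
\item it has at most $2^{\poly(B)}$ vertices;
\item it has a solution described by a program of length $\poly(B)$, apart
from the descriptions of the tags.
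\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Few tags.}
This step follows~\cite{ES}. Associate with each tag a nonzero $0/1$ vector
of dimension $e=H+(H+1)^{2k}$, recording which kinds its star contains and
which coloured part it has. Suppose that the unprotected vertices use $s$
tags, with $2^s>(s+1)^e$. Then two different sets of these tags have the same
vector sum. After common tags are removed, the sets are disjoint and
nonempty. Delete one unprotected vertex for each tag in the first set, add
one for each tag in the second, and repeat until some tag is no longer used
by an unprotected vertex. Continuing in this way, we reach $s=O(e\log e)$.

The number of vertices with each coloured part is unchanged, so the edges
with nonempty masks can be transferred along a bijection. The number of rays
of each kind is also unchanged, so the remaining rays can be paired
arbitrarily. Thus the new network has a solution. It uses $r=\poly(B)$ tags,
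including those of $Y$. Put $W=H(r+k)$.

\emph{Few vertices.}
Pass to a smallest subset of the vertices that contains $Y$ and has a
solution. Let $x_p$ be the number of its vertices with tag $p$. Give the
$j$th of these the time $j/x_p$, and list all vertices by time, breaking ties
arbitrarily. For every prefix of the list there is a $\tau$ such that, for
each $p$, the prefix has between $\tau x_p-1$ and $\tau x_p$ vertices with
tag $p$. The whole network has imbalance zero, so every prefix has imbalance
at most $r$.

Add the vertices one at a time, applying Lemma~\ref{lem:greedy} after each.
The result is an acyclic matching $F$ whose restriction to any prefix leaves
at most $W$ rays open. Theorem~\ref{thm:stability} gives a solution $M$ whose
restriction to any prefix leaves at most $W'=W+2T$ rays open. Up to renaming
rays, these restrictions have at most
\[
(W'+1)\,H^{W'}(W'+1)^{kW'}=2^{\poly(B)}
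\]
summaries.

Suppose that prefixes $P\subsetneq P'$ have the same summary and contain the
same protected vertices. Delete $P'\setminus P$, and reattach the edges that
left $P'$ to the corresponding open rays of $P$. All rays are covered. A
cycle in the result would have to pass through both $P$ and the remainder.
Replacing its passages through $P$ by the corresponding paths through $P'$
would give a cycle in $M$. We thus have a smaller network with a solution,
contrary to minimality. So the number of vertices is at most $|Y|+1$ times
the number of summaries, which proves (b).

\emph{A short program.}
Choose $L=\poly(B)$ with $x_p<2^L$ for all $p$. We construct fragments
$G_L,\ldots,G_0$, where $G_j$ has $\lfloor x_p/2^j\rfloor$ vertices with tag
$p$. Thus $G_L$ is empty and every $G_j$ has imbalance at most $r$. To obtain
$G_j$, take two copies of $G_{j+1}$ and at most $r$ single vertices, and
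apply Lemma~\ref{lem:greedy}. At most $2W+rH$ rays are open before these
joins, and at most $W$ afterwards. Hence $G_0$ has a program of length
$\poly(B)$. It consists of our network and an acyclic matching $F'$.

By Theorem~\ref{thm:stability}, some solution $M'$ has
$|F'\setminus M'|\leq T$. Unfold the construction of $G_0$ into a binary tree
of depth $L$. Every edge of $F'$ is created at one node. Mark the nodes that
create an edge of $F'\setminus M'$, together with their ancestors. This marks
at most $T(L+1)$ nodes. Give each marked node its own copy of the
instructions, omitting the joins for $F'\setminus M'$. Unmarked nodes keep
using the original instructions. Every fragment gains at most $2T$ open rays,
and the new program describes $F'\cap M'$. Finally, join the at most $W+2T$
remaining rays as $M'$ does.
\end{proof}

\section{Certificates and models}\label{sec:certificates}
We now translate between models of~\eqref{eq:normal} and networks. Put
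$d=2k+\sum_j b_j$. An element $a$ \emph{sends a message} to $a'\neq a$ if the
pair has a nonempty mask or $E_j(a,a')$ holds for some $j$. In an admissible
model of $\Phi$, every element sends at most $d$ messages. A 2-type is
\emph{silent} if neither element sends a message to the other, and
\emph{one-way} if only $x$ does. Such 2-types have empty masks.

\subsection{Profiles}\label{sec:profiles}
Let $t$ be the number of 1-types, and put $\Delta=d+3dt$. A \emph{label} is a
pair consisting of an allowed 1-type and a number between $1$ and
$\Delta^2+1$. A \emph{frame} specifies a set of allowed 1-types, called
\emph{frequent}, and a set of \emph{royal} labels whose 1-types are not
frequent. Any two frequent 1-types, equal or not, must be joined by an
allowed silent 2-type. From now on, labels are either royal or have a
frequent 1-type.

The kinds of a frame are the triples $(\ell,\mu,\ell')$, where
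$\ell\neq\ell'$ are labels and $\mu$ is an allowed 2-type joining their
1-types. The \emph{target} of this kind is $\ell'$, its mask is that of
$\mu$, and its inverse is $(\ell',\mu^{-1},\ell)$. Both $d$ and the number
$H$ of kinds are exponential.

\begin{definition}
A \emph{profile} has a label $\ell$ and a star whose kinds start with $\ell$
and have pairwise different targets. If $\ell$ is not royal, the profile also
has \emph{pointers}, which are allowed 2-types starting at the 1-type of
$\ell$:
\begin{itemize}
\item for each royal label that is not a target, one \emph{royal pointer} to
its 1-type, in which $y$ sends no message to $x$;
\item a list of \emph{ordinary pointers}, which are one-way and lead to
frequent 1-types.
\end{itemize}
We impose two conditions.
\begin{enumerate}[({P}1)]
\item If $\ell$ is royal, every other royal label is a target. Otherwise, the
ordinary pointers and the non-royal targets number at most $d$ in total.
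\item For each $j$, count the kinds and pointers whose 2-type contains
$E_j(x,y)$, and add one if the 1-type of $\ell$ contains $E_j(x,x)$. The
result is at most $b_j$, and equals $b_j$ if this 1-type contains $U_j(x)$.
\end{enumerate}
\end{definition}

A profile has exponential length. In particular, a frame has finitely many
profiles.

\begin{lemma}[Reconstruction]\label{lem:reconstruction}
Let a countable nonempty network, tagged with profiles, have a solution.
Suppose that every royal label occurs exactly once and every frequent 1-type
occurs at least $3d$ times. Then $\Phi$ holds in a structure on its vertices
in which each $S_i$ is the colour-$i$ graph.
\end{lemma}
\begin{proof}
Give each vertex the 1-type of its label, and each edge the 2-type of its
kind. An edge joins different labels, and the targets in a star are
different, so there are no loops or parallel edges. Royal labels are unique,
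so a vertex is joined to a royal vertex exactly when it has that label as a
target. By (P1), all royal vertices are joined to each other. Every remaining
pair containing a royal vertex receives the royal pointer of its other
element.

Split the non-royal vertices into classes $V_0,V_1,V_2$, each containing at
least $d$ vertices of every frequent 1-type. For the ordinary pointers of
$v\in V_s$, choose distinct vertices of the required 1-types in
$V_{s+1\bmod3}$ that are not joined to $v$. This is possible by (P1). Assign
the pointers to these pairs. No two vertices choose each other, so no pair is
assigned twice. Give all remaining pairs allowed silent 2-types.

All types used are allowed, so $\alpha$ holds everywhere. A vertex sends no
message on a pair assigned through the pointer of another vertex. Its own
profile therefore accounts for all its $E_j$-successors, and (P2) gives the
counting conjuncts. Only edges receive nonempty masks.
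\end{proof}

\subsection{The certificate}
\begin{definition}
A \emph{certificate} consists of a frame, a set $Q$ of profiles with
non-royal labels, and a program. Write $\KK_Q$ for the set of kinds occurring
in $Q$. A tag of the program is a profile together with a set of
\emph{deferred} kinds from its star. Its star in the program consists of the
kinds that are not deferred. We require that:
\begin{enumerate}[({A}1)]
\item $\KK_Q$ is closed under inverses and contains all deferred kinds;
\item the program describes a solution of a nonempty network;
\item in this network, every royal label occurs exactly once and every
frequent 1-type occurs at least $3d$ times.
\end{enumerate}
The certificate is \emph{finite} if $Q=\varnothing$ and, for each $i$,
exactly one vertex lacks the port $i^-$. It is \emph{infinite} if
$Q\neq\varnothing$.
\end{definition}

The \emph{base} of a certificate is the fragment described by its program,
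with the deferred kinds restored as open rays.

\subsection{From a certificate to a model}
Consider a countable network tagged with profiles and an acyclic matching
whose open rays all have kinds in $\KK_Q$. By (A1), any open ray can be
joined to a new vertex with a profile in $Q$. Attaching a new vertex by one
edge creates no cycle, and its other rays again have kinds in $\KK_Q$. Do
this for all open rays, and repeat for $\omega$ rounds. The limit is a
solution of a countable network, which we call a \emph{saturation}.

\begin{lemma}[Realization]\label{lem:realization}
A finite certificate yields a finite admissible model on the vertices of its
base. An infinite certificate yields an infinite admissible model.
\end{lemma}
\begin{proof}
In a finite certificate nothing is deferred. Each colour graph of the base is
a finite path system with exactly one first vertex, hence a spanning path.
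Apply Lemma~\ref{lem:reconstruction}.

For an infinite certificate, add to the base countably many isolated vertices
with a profile in $Q$, and saturate. These vertices end up in different
components in every colour. Apply Lemma~\ref{lem:reconstruction} and then
Lemma~\ref{lem:completion}(a).
\end{proof}

\subsection{From a model to a certificate}\label{sec:extraction}
Fix a countable admissible model $\mathcal A$ of $\Phi$. Declare a 1-type
frequent if it has at least $3d$ realizations. The other elements are
\emph{kings}; there are at most $3dt$ of them. Between $3d$ elements of one
frequent 1-type and $3d$ of another, at most $6d^2$ of the $9d^2$ pairs carry
a message. Among $3d$ elements of a single 1-type, at most $3d^2$ pairs do,
and $3d^2<\binom{3d}{2}$ since $d\geq2$. So the silent 2-types required of a
frame exist.

Two distinct elements are \emph{linked} if they send messages to each other,
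if one is a king and sends a message to the other, or if both are kings. Each
element has at most $\Delta$ links. Greedily assign numbers up to
$\Delta^2+1$ so that elements at distance one or two in the link graph get
different numbers. This defines the labels, and we declare those of the kings
royal. Each royal label occurs once, because kings are pairwise linked.

Every element now has a profile. Its star describes its links. For a
non-king, the royal pointers describe its pairs with unlinked kings, and the
ordinary pointers describe its messages to unlinked non-kings. The links form
a solution whose colour graphs are the $S_i$.

Let $Q_\infty$ be the set of profiles realized infinitely often. Choose
$Q\subseteq Q_\infty$ containing one profile for each kind, and one for each
coloured part, that occurs in $Q_\infty$. Then $Q$ has exponential size and
is nonempty exactly when $\mathcal A$ is infinite. A kind belongs to $\KK_Q$
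exactly when infinitely many links realize it, so $\KK_Q$ is closed under
inverses.

Let $Y_0$ consist of the kings and of $3d$ elements of each frequent 1-type.
Let $X_0$ be the finite set consisting of $Y_0$ and all elements whose
profiles are outside $Q_\infty$.

\begin{lemma}[Extraction]\label{lem:extraction}
This frame and this set $Q$ extend to a certificate of exponential length
whose base has at most doubly exponentially many vertices. If $\mathcal A$ is
finite, the certificate can be chosen finite.
\end{lemma}
\begin{proof}
Take any finite set $X\supseteq X_0$. Tag each element of $X$ with its
profile, deferring the kinds of its links that leave $X$. The other end of
such a link has a profile in $Q_\infty$, so (A1) holds. The links inside $X$
form a solution of the resulting network.

Apply Proposition~\ref{prop:compression}, protecting $Y_0$. Since $|Y_0|$ and
$H$ are exponential and $k\leq n$, the parameter $B$ is exponential
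by~\eqref{eq:T}. We obtain the required program. Unprotected vertices have
non-royal labels, so (A3) holds. If $\mathcal A$ is finite, $X$ is its whole
domain and we also protect the first elements of the $k$ orders. All other
tags then have every port $i^-$, so the certificate is finite.
\end{proof}

\section{Decision procedures and consequences}\label{sec:decision}
\subsection{The complexity bound}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and of the size bound]
Normalize the input and guess a certificate of the exponential length given
by Lemma~\ref{lem:extraction}. Ask for a finite certificate, an infinite one,
or either, according to the problem. The frame, the profiles and (A1) are
checked by inspection. Conditions (A2) and (A3), and finiteness, are checked
on the summaries and tag counts of the program. All this takes exponential
time. Lemmas~\ref{lem:realization} and~\ref{lem:extraction} show that the
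procedure is correct. They also give the doubly exponential bound for finite
models.

For hardness, take an $\FO$-sentence without successors and relativize it to
a nonempty unary predicate. If it is satisfiable, it has a finite
model~\cite{GKV}, which can be padded to a finite or countably infinite
domain and ordered in any way. This reduces $\FO$-satisfiability to each
problem in the theorem, including those in~(b), with $k=1$.
\end{proof}

The $\NEXP$ bound of~\cite{MW} for finite models with a binary budget on
$\sum_{i\geq2}|S_1\setminus S_i|$ is a special case. One guesses a bound for
each summand and expresses it by a counting quantifier.

\subsection{The size bound is optimal}
The binary tree of~\cite{MW} can be adapted to finite models.

\begin{proposition}
For each $r\geq1$, some finitely satisfiable $\FO$-sentence of size
polynomial in $r$, with two successors and otherwise only unary predicates,
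has no admissible model with fewer than $2^{2^r}-1$ elements.
\end{proposition}
\begin{proof}
Let $r$ unary predicates encode a depth between $0$ and $2^r-1$, and let $P$
be one more predicate. Require an element of depth $0$. Require every element
of non-maximal depth to have an $S_1$-successor in $P$ and an $S_2$-successor
outside $P$, both of the next depth. Successors are injective, so the number
of elements at least doubles with each depth. For a finite model, take the
full binary tree, with left edges in $S_1$ and right edges in $S_2$, and
concatenate the paths of each colour.
\end{proof}

\section{Scattered orders and well-orders}\label{sec:orders}
Restricting the order types requires control over the part of the model built
from $Q$. For each colour $i$, define a directed graph $\Gamma_i$. Its
vertices are the kinds in $\KK_Q$ that are outgoing in colour $i$. It has an
arc $\kappa\to\kappa'$ if some profile of $Q$ contains both $\kappa^{-1}$ and
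$\kappa'$. A walk $\kappa_0\to\cdots\to\kappa_s$ gives a \emph{chain} of $s$
new vertices with profiles in $Q$. This chain can connect an open ray of kind
$\kappa_0$ to one of kind $\kappa_s^{-1}$ by edges of the successive kinds of
the walk. For $s=0$ the rays are joined directly.

For the set $Q$ of Section~\ref{sec:extraction}, the graphs $\Gamma_i$ are
the same as for $Q_\infty$. Hence the kinds along any $S_i$-path of
$\mathcal A$ that avoids $X_0$ form a walk in $\Gamma_i$.

\subsection{Scattered orders}
\begin{lemma}\label{lem:scattered}
If $\Phi$ has an infinite model with scattered orders, it has a certificate
of exponential length in which every $\Gamma_i$ contains a cycle. Conversely,
every such certificate yields a model with scattered orders.
\end{lemma}
\begin{proof}
The successor graph of an infinite scattered order has an infinite component.
Otherwise there would be infinitely many finite components, no two of them
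adjacent, and they would be densely ordered. An infinite component contains
arbitrarily long paths avoiding $X_0$. So every $\Gamma_i$ has a cycle in the
certificate of Lemma~\ref{lem:extraction}.

Conversely, a cycle in $\Gamma_i$ gives a one-way infinite chain, which is a
colour-$i$ path. Add to the base countably many disjoint copies of such a
chain for each $i$, and saturate. Every colour has infinitely many infinite
components. Apply Lemmas~\ref{lem:reconstruction}
and~\ref{lem:completion}(b).
\end{proof}

\subsection{Well-orders}
In a well-order, at most one element has no successor. Before normalizing, we
therefore add to the input the conjuncts
$\exists^{\leq1}x\,\neg\exists y\,S_i(x,y)$. Call a vertex
\emph{$i$-rooted} if a colour-$i$ path, possibly of length zero, leads to it
from a vertex without the port $i^-$. In a model with well-orders, every
element is rooted in every colour. By Lemma~\ref{lem:completion}(c), this
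condition is now also sufficient.

A kind of $\Gamma_i$ is \emph{supplied} if it is reachable in $\Gamma_i$ from
a kind that occurs in a profile of $Q$ without the port $i^-$. A \emph{zone}
of colour $i$ is a strongly connected component of $\Gamma_i$ whose kinds are
not supplied. For a zone $Z$, let $\Par(Z)$ be the set of colours in which
all its kinds are outgoing. Thus $i\in\Par(Z)$.

A \emph{rooted certificate} is a certificate in which each tag also has a set
$R$ of colours, its \emph{flags}. In the program, each non-deferred kind
$\kappa$ is refined to a triple $(\kappa,R,R')$, with inverse
$(\kappa^{-1},R',R)$. The triple is recorded in the tag, and $R'$ gives the
flags of the neighbour. This multiplies the number of kinds by $4^k$. For
every colour $i$ we require the following.
\begin{enumerate}[({R}1)]
\item Every profile in $Q$ has the port $i^+$. No arc of $\Gamma_i$ leaves a
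zone. For every zone of colour $i$ and every colour $j$, some kind of the
zone lacks the port $j^-$.
\item A vertex with flag $i$ either lacks the port $i^-$, or has its incoming
colour-$i$ ray non-deferred with $i\in R'$. The profile of a vertex without
flag $i$ has the same coloured part as some profile in $Q$.
\item For every zone $Z$ of colour $i$, some vertex whose flags include
$\Par(Z)$ has a deferred kind in $Z$.
\end{enumerate}

\begin{lemma}\label{lem:wo-extraction}
If $\Phi$ has a model with well-orders, it has a rooted certificate of
exponential length.
\end{lemma}
\begin{proof}
Use the notation of Section~\ref{sec:extraction}, and fix a colour $i$. At
most one element has no $S_i$-successor, so all profiles in $Q$ have the port
$i^+$.

A \emph{run} is a maximal $S_i$-path all of whose edges have unsupplied kinds
of $\Gamma_i$. Every run has a first element, since the order is
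well-founded. If an edge of a run starts outside $X_0$, its source has an
incoming edge of an unsupplied kind; otherwise its own kind would be
supplied. So every run starts in $X_0$, and there are finitely many runs.

Let $\kappa\to\kappa'$ be an arc with $\kappa$ unsupplied. It comes from a
profile realized infinitely often. Hence, on some run, infinitely many edges
of kind $\kappa$ are followed by an edge of kind $\kappa'$. This run
eventually avoids $X_0$, and so gives a walk from $\kappa'$ back to $\kappa$.
Thus no arc leaves a zone. Likewise, each kind of a zone $Z$ occurs
infinitely often on some run. A tail of that run is an infinite $S_i$-path
$P_Z$ with all its kinds in $Z$. If all kinds of $Z$ had the port $j^-$, this
path would descend forever in the $j$th order. This proves (R1).

Take $X_0$ and the first elements of all the paths $P_Z$. For each of these
finitely many elements and each colour $j$, add the finite $S_j$-path that
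leads to it from the start of its component. Call the resulting set $X$. Give
$a\in X$ the flag $j$ if it is $j$-rooted using links inside $X$. The
elements of $X_0$ receive all flags, so (R2) holds. The first element of
$P_Z$ also receives all flags. Follow $P_Z$ to the first edge that leaves
$X$. All edges on the way are outgoing in every colour of $\Par(Z)$, so the
source of this edge satisfies (R3).

Now compress as in Lemma~\ref{lem:extraction}, with the refined kinds, and
also protect these at most $kH$ sources. Condition (R2) concerns individual
tags and (R3) concerns protected vertices, so both are preserved.
\end{proof}

\begin{lemma}\label{lem:wo-realization}
Every rooted certificate yields a model with well-orders.
\end{lemma}
\begin{proof}
The base is finite and acyclic, so by (R2) every vertex with flag $i$ is
$i$-rooted in it. An \emph{extension} is a fragment obtained from the base by
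adding vertices with profiles in $Q$ and joining open rays. All its open rays
have kinds in $\KK_Q$. Rooted vertices stay rooted in every further
extension.

\emph{Each zone keeps a front.}
Let $Z$ be a zone of colour $i$. We claim that every extension has an open
ray with a kind in $Z$, at a vertex that is rooted in all colours of
$\Par(Z)$. We call such a ray a \emph{front}. Start at the ray given by (R3)
and follow colour $i$ forwards. No vertex reached through this ray was
$i$-rooted in the base, because the ray was open there. Each is therefore new
or lacks the flag $i$, and has the coloured part of a profile in $Q$. By
(R1), it has an outgoing colour-$i$ ray, whose kind is again in $Z$. So the
path ends at an open ray with a kind in $Z$. All its edges are outgoing in
the colours of $\Par(Z)$, which proves the claim.

\emph{Rooting one vertex.}
Let $v$ be a vertex of an extension that is not $i$-rooted. Following colour
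$i$ backwards, we reach an open ray $a$ of kind $\kappa^{-1}$, with $\kappa$
in $\Gamma_i$. If $\kappa$ is supplied, connect a new vertex without the port
$i^-$ to $a$ by a chain. The added part is a path attached by one edge, so no
cycle arises, and $v$ becomes $i$-rooted.

Otherwise $\kappa$ lies in a zone $Z$, which has a front $b$. Choose a walk
in $Z$ from the kind of $b$ to $\kappa$ that visits every kind of $Z$, and
connect $b$ to $a$ by its chain. A new cycle of some colour $j$ would have to
traverse the whole connection in one direction. It cannot go from $a$ to $b$,
since some kind of $Z$ lacks $j^-$. If it goes from $b$ to $a$, then
$j\in\Par(Z)$. But then the vertex of $b$ is $j$-rooted, and so lies on no
colour-$j$ cycle. The result is therefore an extension, in which $v$ is
$i$-rooted.

\emph{The limit.}
Process the vertices in order of creation, starting with the base. Root the
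current vertex in every colour, and then attach a new vertex to each of its
open rays. Each step adds finitely many vertices, so every vertex is
processed. The limit is a solution in which all vertices are rooted in all
colours. Apply Lemma~\ref{lem:reconstruction}. The added conjuncts allow at
most one last element in each colour, so Lemma~\ref{lem:completion}(c)
supplies the well-orders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For scattered orders, guess either a finite certificate or a certificate as
in Lemma~\ref{lem:scattered}. For well-orders, guess a rooted certificate and
use Lemmas~\ref{lem:wo-extraction} and~\ref{lem:wo-realization}. The
additional conditions concern the tags and the graphs $\Gamma_i$, and can be
checked in exponential time. A well-order has type $\omega$ exactly when every
element has a successor and exactly one has no predecessor. This is
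expressible in $\CT$, so the last problem reduces to the second. Hardness was
shown in Section~\ref{sec:decision}.
\end{proof}

\section{Conclusion}
Any number of successors can be added to $\FO$ or $\CT$ without leaving
$\NEXP$, over finite, arbitrary, scattered and well-ordered domains alike.
The acyclicity constraints do interact. The stability theorem shows, however,
that their interaction can always be resolved by changing exponentially many
edges, so the rest of a model may be chosen to have a short description.

Two questions suggest themselves. What is the true dependence of the
stability bound on $k$? We have made no attempt to optimize the exponent
in~\eqref{eq:T}. And does a similar theorem hold for forests in place of
paths? That would be a step towards extending the results of~\cite{CW,CGPW}
from two forests to arbitrarily many.

\appendix
\section{Normalization with counting quantifiers}\label{app:normal}
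We eliminate quantifiers from the inside out, in the usual way. After
exchanging the variable names if necessary, an innermost quantified
subformula is a Boolean combination of at most two formulas
$\exists^{\geq b}y\,\theta(x,y)$, with $b\geq1$ and $\theta$ quantifier-free.
For each of these, take fresh predicates $U,U',E,E'$, replace the formula by
$U(x)$, and add to $\alpha$ the conjunct
\[
\bigl(E(x,y)\to(U(x)\land\theta(x,y))\bigr)\land
\bigl(E'(x,y)\leftrightarrow(\neg U(x)\land\theta(x,y))\bigr).
\]
Add the counting conjuncts of~\eqref{eq:normal} for $(E,U,b)$ and for
$(E',U',b-1)$. An element in $U$ then has at least $b$ witnesses for
$\theta$, and an element outside $U$ has at most $b-1$. So $U$ defines the
replaced formula. In particular, it is constant if $x$ is not free in
$\theta$. Conversely, every structure has an expansion satisfying the new
conjuncts: give $U$ its intended meaning, let $E$ select exactly $b$
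witnesses for each element of $U$, define $E'$ as displayed, and leave $U'$
empty.

When no quantifier remains, add the remaining formula to $\alpha$. Each step
replaces a quantified subformula by at most two atoms and copies its
quantifier-free body a constant number of times. The construction therefore
takes polynomial time, and it changes neither the domain nor any original
predicate.
\end{document}
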